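# Global well-posedness of the energy-critical quadratic Schrödinger system on six-dimensional tori for all trapped data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the quadratic Schrödinger system with arbitrary dispersion ratio $\kappa>0$ on an arbitrary rectangular six-dimensional torus. We prove that a solution is global whenever conservation of mass, momentum and energy confines it to a bounded subset of $H^1$. For small mass $m$ we determine the optimal energy threshold for this confinement. It is $E(W)-\gamma_\kappa|\mathbb T|^{-1/2}m^{3/2}+O(m^2)$, with $\gamma_\kappa$ explicit. The previous result had the threshold $E(W)-c_0m$ and required $\kappa=1/2$ and the square torus. As part of the proof, we establish scattering below the ground state on $\mathbb R^6$ without mass resonance or radial symmetry.

## 1. Introduction

Let $\kappa>0$. We study
$$i\partial_tu_1+\Delta u_1=-u_2\bar u_1,\qquad i\partial_tu_2+\kappa\Delta u_2=-u_1^2 \tag{1.1}$$
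on $\mathbb R^6$ and on $\mathbb T=\mathbb R^6/\Gamma$, where $\Gamma=\ell_1\mathbb Z\times\dots\times\ell_6\mathbb Z$ and the $\ell_i>0$ are arbitrary. The mass, momentum and energy are
$$M=\int|u_1|^2+|u_2|^2,\qquad \mathcal P=\operatorname{Im}\int\bar u_1\nabla u_1+\tfrac12\bar u_2\nabla u_2,\qquad E=H-R,$$
where
$$H=\int|\nabla u_1|^2+\tfrac\kappa2|\nabla u_2|^2,\qquad R=\operatorname{Re}\int\bar u_2u_1^2 .$$
The Euclidean ground state is $W=(\sqrt\kappa\,Q,Q)$ with $Q=(1+|x|^2/24)^{-2}$. Put $q=\int Q^3=\int|\nabla Q|^2$. Then $H_W:=H(W)=\frac32\kappa q$ and $E_W:=E(W)=H_W/3$.

The sharp Sobolev inequality on $\mathbb R^6$ is $q^{1/3}\|h\|_3^2\le\|\nabla h\|_2^2$. By Hebey–Vaugon [HV], there is $c_0=c_0(\mathbb T)>0$ with
$$q^{1/3}\|h\|_3^2\le\|\nabla h\|_2^2+c_0\|h\|_2^2,\qquad h\in H^1(\mathbb T).\tag{1.2}$$

### Previous results

Song, Xue and Zhang [SXZ] proved global well-posedness for $\kappa=1/2$ (mass resonance) on the square torus, provided that
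$$E(u_0)+c_0M(u_0)<E_W,\qquad H(u_0)+c_0M(u_0)<H_W.\tag{1.3}$$
This mass correction was introduced by Yue [Y] for the scalar focusing equation on $\mathbb T^4$. It is also the hypothesis of Kwak [K] on $\mathbb T^d$, $d\ge4$, and of Chen–Wang [CW] on $\mathbb T^3$.

On $\mathbb R^6$, Gao, Meng, Xu and Zheng [GMXZ] proved scattering below the ground state when $\kappa=1/2$ or the data are radial. Inui and Nishimura [IN] recently removed both restrictions in the energy-subcritical dimension five.

### New results

For $u_0\in H^1(\mathbb T;\mathbb C^2)$ and $\varepsilon>0$, let $\mathcal C_\varepsilon(u_0)$ be the connected component of $u_0$ in the open set
$$\{f\in H^1:\ |M(f)-M(u_0)|<\varepsilon,\ |\mathcal P(f)-\mathcal P(u_0)|<\varepsilon,\ |E(f)-E(u_0)|<\varepsilon\}.$$
We call $u_0$ **trapped** if $\mathcal C_\varepsilon(u_0)$ is bounded in $H^1$ for some $\varepsilon>0$. A trapped solution is bounded in $H^1$. At critical regularity, however, the local existence time is not controlled by the $H^1$ norm.

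**Theorem 1.** For every $\kappa>0$ and every rectangular torus, each trapped $u_0$ generates a unique global solution $u\in C(\mathbb R;H^1)\cap Y^1_{\rm loc}$. On compact time intervals it depends continuously on $u_0$.

The space $Y^1$ is recalled in Section 3. To give explicit conditions, set
$$G_\kappa(x,y)=x^2y+(1-x^2-y^2)\frac{2\sqrt\kappa\,x+\kappa y}{1+\kappa},\qquad \gamma_\kappa=\max_{x,y\ge0,\ x^2+y^2\le1}G_\kappa(x,y),$$
$$\mu(m)=E_W-\gamma_\kappa|\mathbb T|^{-1/2}m^{3/2}.$$

**Theorem 2.** There is $C_*=C_*(\kappa,\mathbb T)$ such that the following hold.

**(a)** If $M(u_0)=m$, $H(u_0)<H_W$ and $E(u_0)<\mu(m)-C_*m^2$, then $u_0$ is trapped, so its solution is global.

**(b)** For each small $m>0$ there is a $u_0$ that is not trapped and satisfies $M(u_0)=m$, $H(u_0)<H_W$ and $E(u_0)=\mu(m)+C_*m^2$.

**(c)** For $\xi\in\mathbb R^6$ let $\mathcal L_\xi=\big(\frac{4+\kappa}6c_0+\max(1,\frac1{2\kappa})|\xi|^2\big)M-2\xi\cdot\mathcal P$. If $(E+\mathcal L_\xi)(u_0)<E_W$ and $(H+\mathcal L_\xi)(u_0)<H_W$ for some $\xi$, then $u_0$ is trapped, so its solution is global.

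Part (c) with $\kappa=1/2$ and $\xi=0$ is the theorem of [SXZ], with $c_0$ improved to $\frac34c_0$. Part (a) replaces the linear loss in the mass by a loss of order $m^{3/2}$. Part (b) shows that the exponent $3/2$ and the constant $\gamma_\kappa$ are optimal for trapping. We do not claim that untrapped data blow up.

Theorem 1 needs the following Euclidean result, which is new for $\kappa\ne1/2$. Let
$$\Sigma=\{\phi\in\dot H^1(\mathbb R^6;\mathbb C^2):E(\phi)<E_W,\ H(\phi)<H_W\}.$$

**Theorem 3.** For every $\kappa>0$, every solution on $\mathbb R^6$ with data in $\Sigma$ is global and scatters in both time directions.

### Method and credit

Theorems 1 and 3 both rest on Proposition 7: a sequence of solutions that is bounded in the energy space and has diverging $L^4_{t,x}$ norms contains a non-scattering Euclidean bubble. We prove this by counting bubbles, without a nonlinear profile decomposition. The argument combines Bourgain's subdivision of time [B], the extinction lemma of Ionescu–Pausader [IP], and Kwak's use of weak limits in place of perturbation theory [K].

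The proof of Theorem 3 follows the scheme of Kenig–Merle [KM]. The decay argument is that of Killip–Vişan [KV1], which was adapted to (1.1) in [GMXZ]. The virial identity transverse to the momentum is due to Pausader [P], and was applied to (1.1) on $\mathbb R^5$ in [IN].

## 2. Preliminaries

Constants may depend on $\kappa$ and $\mathbb T$. The letters $K,L,N$ denote dyadic numbers, at least $1$ on $\mathbb T$, and $P_N$ are smooth Littlewood–Paley projections. Brackets denote the $L^2_x$ pairing. Put $S(t)=(e^{it\Delta},e^{i\kappa t\Delta})$ and
$$B(u,v)=\big(\tfrac12(u_2\bar v_1+v_2\bar u_1),\ u_1v_1\big),\qquad F(u)=B(u,u).$$
Then (1.1) reads $u=S(t-t_0)u(t_0)+i\mathcal DF(u)$, where $\mathcal DG=\int_{t_0}^tS(t-s)G(s)\,ds$. On $\mathbb R^6$, *symmetries* means translations and the scalings $\phi\mapsto\lambda^2\phi(\lambda\,\cdot)$.

### Variational facts

To $f=(f_1,f_2)$ associate
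$$\alpha=\sqrt{2/3}\,|f_1|+\sqrt{\kappa/6}\,|f_2|,\qquad \delta=\frac{|f_1|-\sqrt\kappa|f_2|}{\sqrt3},\qquad \rho^2=|f_1|^2+\tfrac\kappa2|f_2|^2 .$$
The pair $(\alpha,\delta)$ is an orthogonal transform of $(|f_1|,\sqrt{\kappa/2}\,|f_2|)$. Hence $\alpha^2+\delta^2=\rho^2$ and
$$\|\nabla\alpha\|_2^2+\|\nabla\delta\|_2^2=\|\nabla|f_1|\|_2^2+\tfrac\kappa2\|\nabla|f_2|\|_2^2\le H(f).\tag{2.1}$$
The arithmetic–geometric mean inequality gives $|f_1|^2|f_2|\le\frac23(\frac{2}{3\kappa})^{1/2}\alpha^3$. So on either domain
$$R(f)\le\tfrac23H_W^{-1/2}q^{1/2}\|\alpha\|_3^3.\tag{2.2}$$
On $\mathbb R^6$ it follows that
$$R\le\tfrac23H_W^{-1/2}H^{3/2},\qquad\text{and}\qquad H\le H_W\ \Longrightarrow\ 3R\le2H,\quad H\le3E.\tag{2.3}$$
In particular, $\Sigma$ is invariant under the flow.

On $\mathbb R^6$ write $H=H_\perp+H_6$, where $H_6$ contains the $x_6$-derivatives.

**Lemma 4.** If $0\ne\phi\in\Sigma$, then $K_\perp(\phi):=2H_\perp(\phi)-\frac52R(\phi)>0$.

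*Proof.* Put $a=H_\perp/5$ and $b=H_6$. Both are positive on nonzero functions. Apply the first inequality in (2.3) to $f(\lambda x_1,\dots,\lambda x_5,\lambda^{-5}x_6)$ and minimize over $\lambda$. Since $\min_\lambda(5a\lambda^2+b\lambda^{-10})=6a^{5/6}b^{1/6}$, every $f$ satisfies
$$R\le4a\,(36ab/H_W^2)^{1/4}.$$
Suppose $K_\perp(\phi)\le0$. Then $R=4a$ at $s\phi$ for some $s\in(0,1]$. At that function $ab\ge H_W^2/36$, so $E(s\phi)=a+b\ge H_W/3=E_W$. But $3R(\phi)\le2H(\phi)$ implies $E(s\phi)\le E(\phi)<E_W$, a contradiction. ∎

### Euclidean local theory

The following standard facts hold for every $\kappa>0$ (see [GMXZ, §2]). They follow from the Strichartz estimates and the space-time bound
$$\|\nabla B(u,v)\|_{8/5}\lesssim\|u\|_4\|\nabla v\|_{8/3}+\|\nabla u\|_{8/3}\|v\|_4.$$

**(E1)** Each $\phi\in\dot H^1$ has a unique maximal solution in $C_t\dot H^1\cap L^4_{t,\rm loc}L^4_x$, and its energy is conserved. If $\phi\in L^2$, then $u\in C_tH^1$, and mass and momentum are conserved.

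**(E2)** The norms $\|\phi\|_{\dot H^1}$ and $\|u\|_{L^4(J\times\mathbb R^6)}$ control $\|\nabla F(u)\|_{L^{8/5}(J\times\mathbb R^6)}$ for $J\ni0$. The solution is global and scatters in a given time direction if and only if its $L^4_{t,x}$ norm in that direction is finite. Small data scatter and satisfy $\sup_t\|u(t)\|_{\dot H^1}\lesssim\|\phi\|_{\dot H^1}$.

**(E3)** Let $\phi_n\to\phi$ in $\dot H^1$, and let $J\ni0$ be an interval, possibly unbounded, with $\|u\|_{L^4(J\times\mathbb R^6)}<\infty$. Then the solutions with data $\phi_n$ exist on $J$ for large $n$ and converge to $u$ in $L^\infty_t\dot H^1\cap L^4_{t,x}$.

We also need a uniqueness statement.

**(E4)** A weakly continuous distributional solution $v\in L^\infty_t\dot H^1\cap L^4_{t,x}$ on a compact interval is a restriction of the maximal solution $u$ with the same data.

Indeed, $F(u),F(v)\in L^1_tL^2_x$ locally in time, so $u-v\in L^{8/3}_{t,x}$ and $\|u-v\|_{8/3}\lesssim(\|u\|_4+\|v\|_4)\|u-v\|_{8/3}$. Thus $u=v$ on their common interval, and (E2) shows that $u$ exists wherever $v$ does.

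## 3. Local theory on the torus

Let $I$ be a compact interval with $|I|\le1$. For right-continuous $g:I\to\mathbb C$ put
$$\|g\|_{V^2}=\sup|g|+\sup_{t_0<\dots<t_n}\Big(\sum_k|g(t_k)-g(t_{k-1})|^2\Big)^{1/2}.$$
Following Herr–Tataru–Tzvetkov [HTT], define
$$\|f\|_{Y^s_a(I)}^2=\sum_{\xi}\langle\xi\rangle^{2s}\|e^{ita|\xi|^2}\hat f(t,\xi)\|_{V^2}^2,\qquad Y^s=Y^s_1\times Y^s_\kappa ,$$
where $\xi$ runs over the dual lattice. These norms dominate $L^\infty_tH^s$, are subadditive in $I$, and do not increase under Fourier projections. Conjugation maps $Y_a^s$ isometrically onto $Y^s_{-a}$.

Let $a\in\{\pm1,\pm\kappa\}$, and let $\hat f$ be supported in a cube of side $O(L)$. The Strichartz estimate of Bourgain–Demeter [BD] and Killip–Vişan [KV2, §1] states that
$$\|f\|_{L^p(I\times\mathbb T)}\lesssim L^{3-8/p}\|f\|_{Y^0_a},\qquad 8/3<p\le\infty.\tag{3.1}$$
By Littlewood–Paley theory, $Y^1\subset L^4_{t,x}$. We also have the duality estimate [HTT]
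$$\|\mathcal DG\|_{Y^1}\lesssim\sup\Big\{\Big|\int_I\langle G,w\rangle dt\Big|:\ \|w\|_{Y^{-1}}\le1,\ \hat w\text{ finitely supported}\Big\}.\tag{3.2}$$
It follows by testing each Fourier coefficient against step functions. By [HTT] it also holds with the smaller space $X^1$ on the left, so our solutions belong to the class used in [SXZ].

The next lemma combines the modulation argument of [SXZ] with the strip decomposition of [HTT].

**Lemma 5.** Let $a_j\in\{\pm1,\pm\kappa\}$, and let $f_j$ have frequency $N_j$, where $N=N_1\ge N_2\ge N_3=L$. Then
$$\Big|\int_{I\times\mathbb T}f_1f_2f_3\Big|\lesssim L\,\min\Big\{\Big(\frac LN+\frac1L\Big)^{1/60},\ |I|L^2\Big\}\prod_j\|f_j\|_{Y^0_{a_j}} .$$

*Proof.* The second bound follows from Hölder's inequality in $L^2_x\times L^2_x\times L^\infty_x$. If $L\sim N$, the first follows from (3.1) with $p=3$.

Let $L\ll N$. Decompose $f_1$ into frequency cubes of side $L$. Each interacts with $O(1)$ such cubes of $f_2$. By Cauchy–Schwarz we may assume that each $\hat f_j$ is supported in one cube of side $O(L)$. Let $\xi_*$ be the centre of the cube of $f_1$, so that $|\xi_*|\sim N$. Normalize the three norms to be $1$, and extend the $f_j$ by zero outside $I$.

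Put $\Lambda=L^{3/2}N^{1/2}$. Fix $k\in\mathcal S(\mathbb R)$ with $\int k=1$ and $\operatorname{supp}\hat k\subset[-1,1]$. Set
$$f_j^\flat(t)=\int\Lambda k(\Lambda r)e^{ira_j\Delta}f_j(t-r)\,dr,\qquad f_j^\sharp=f_j-f_j^\flat .$$
By Minkowski's inequality, both pieces obey (3.1) on $\mathbb R\times\mathbb T$. For $r>0$,
$$\|g-g(\cdot-r)\|_{L^2(\mathbb R)}^2=\int_0^r\sum_{n\in\mathbb Z}|g(t+nr)-g(t+(n-1)r)|^2dt\lesssim r\|g\|_{V^2}^2 .$$
Hence $\|f_j^\sharp\|_{L^2_{t,x}}\lesssim\Lambda^{-1/2}$. By Hölder's inequality in $L^2\times L^4\times L^4$, each term containing a factor $f_j^\sharp$ is $O(\Lambda^{-1/2}L^2)=O(L(L/N)^{1/4})$.

In $\int f_1^\flat f_2^\flat f_3^\flat$, the contributing frequencies satisfy $\xi_1+\xi_2+\xi_3=0$ and
$$3\Lambda\ge\Big|\sum_j a_j|\xi_j|^2\Big|=\big|(a_1+a_2)|\xi_1|^2+2a_2\,\xi_1\cdot\xi_3+(a_2+a_3)|\xi_3|^2\big| .$$
If $a_1+a_2\ne0$, there are no such frequencies. Otherwise $|\xi_*\cdot\xi_3|\lesssim\Lambda$. This confines $\xi_3$ to a slab containing $O(L^6\sigma)$ lattice points, where $\sigma=(L/N)^{1/2}+1/L$.

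The projection of $f_3^\flat$ to this slab is $O(L^3\sigma^{1/2})$ in $L^\infty$ and $O(L^{1/7})$ in $L^{14/5}$. By interpolation it is $O(L^{1/3}\sigma^{1/30})$ in $L^3$. Hölder's inequality in $L^3\times L^3\times L^3$ finishes the proof. ∎

Put $\|u\|_{Z^s}=\sup_NN^{s-1}\|P_Nu\|_{L^4(I\times\mathbb T)}\lesssim\|u\|_{Y^s}$.

**Lemma 6.** There is $\theta>0$ with the following property. Let $\|u\|_{Y^1},\|v\|_{Y^1},\|w\|_{Y^{-1}}\le1$, with $\hat w$ finitely supported, and let $z=\min(\|u\|_{Z^1},\|v\|_{Z^1},\|w\|_{Z^{-1}})$. Then
$$\Big|\int_I\langle B(u,v),w\rangle\,dt\Big|\lesssim(|I|+z)^\theta .$$

*Proof.* Let $c_N=\|P_Nu\|_{Y^1}+\|P_Nv\|_{Y^1}+\|P_Nw\|_{Y^{-1}}$, so that $\sum c_N^2\lesssim1$. Decompose $u,v,w$ into frequencies $N_1,N_2,N_3$, and reorder these as $N\ge N'\ge L$. Only terms with $N\sim N'$ contribute, and for them $LN_3\lesssim N_1N_2$. By Lemma 5, each term is bounded by a constant times $c_Nc_{N'}c_L$ times the minimum in that lemma.

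Fix $K\ge1$. The terms with $L\le K$ sum to $O(|I|K^2)$. Those with $K<L\le N/K$ sum to $O(K^{-1/60})$.

For $L>N/K$ use Hölder's inequality in $L^3\times L^3\times L^3$. A factor of regularity $s=\pm1$ and frequency $N_j$ is $O(N_j^{1/3-s}c_{N_j})$ in $L^3$. The factor that realizes $z$ is also $O(N_j^{1/3-s}z^{2/9})$, by interpolation between $L^4$ and $L^{14/5}$. Since $(N_1N_2)^{-2/3}N_3^{4/3}\le K^{4/3}$, these terms sum to $O(K^2z^{2/9})$. Optimizing in $K$ proves the lemma. ∎

By (3.2) and Lemma 6,
$$\|\mathcal DB(u,v)\|_{Y^1}\lesssim\min\big\{\|u\|_{Y^1},\ (1+\|u\|_{Y^1})(|I|+\|u\|_{L^4_{t,x}})^\theta\big\}\,\|v\|_{Y^1}.\tag{3.3}$$
We draw three consequences.

**Well-posedness.** Let $v=S(t-t_0)u_0$. Then $\|v\|_{L^4(I\times\mathbb T)}\to0$ as $I$ shrinks to $t_0$. So for short $I$, the map $h\mapsto i\mathcal DF(v+h)$ is a contraction on a small ball of $C(I;H^1)\cap Y^1$. Applying (3.3) to $F(u)-F(u')=B(u+u',u-u')$ on short intervals gives uniqueness and continuous dependence.

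**Continuation.** For each $A\ge1$ there is $\eta(A)>0$ such that every solution satisfies
$$\|u\|_{L^\infty(I;H^1)}\le A,\quad |I|\le\eta(A),\quad\|u\|_{L^4(I\times\mathbb T)}\le\eta(A)\quad\Longrightarrow\quad\|u\|_{Y^1(I)}\lesssim A.\tag{3.4}$$
This follows from (3.3) by a continuity argument. The function $t\mapsto\|u\|_{Y^1([t_0,t])}$ is continuous by dominated convergence, since each Fourier coefficient is $C^1$ in time.

Suppose that $u$ is bounded in $H^1$ and has finite $L^4_{t,x}$ norm on $[0,T)$, with $T<\infty$. Then (3.4) gives $\sum_\xi\langle\xi\rangle^2\sup_{t<T}|\hat u(t,\xi)|^2<\infty$. Each coefficient is Lipschitz in $t$. So $u(t)$ converges in $H^1$ as $t\to T$, and $u$ extends past $T$.

**Conservation laws.** Let $v=P_{\le N}u$ and $e=P_{\le N}F(u)-F(v)$. As $N\to\infty$, we have $v\to u$ in $Y^1$ and $e\to0$ in $L^2_{t,x}$. The time derivatives of $M(v)$ and $\mathcal P(v)$ are $O(\|e\|_{2}\|v\|_{H^1})$. Also
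$$\tfrac d{dt}E(v)=-2\operatorname{Re}\big\langle(\Delta v_1,\kappa\Delta v_2)+F(v),\ i(e_1,e_2/2)\big\rangle .$$
The time integral of the term containing $F(v)$ tends to zero by Cauchy–Schwarz. That of the other term tends to zero because, by Lemma 6, the trilinear form is bounded on $Y^1\times Y^1\times Y^{-1}$. Hence $M$, $\mathcal P$ and $E$ are conserved.

## 4. Extraction of a non-scattering bubble

Let $X$ be $\mathbb T$ or $\mathbb R^6$, and let $\mathcal H$ be $H^1(\mathbb T)$ or $\dot H^1(\mathbb R^6)$ accordingly. We regard functions on $\mathbb T$ as periodic functions on $\mathbb R^6$. When $X=\mathbb R^6$ we put $\Gamma=\{0\}$.

**Proposition 7.** Let $u^n$ be solutions on $[0,T_n]\times X$ with $\|u^n\|_{L^\infty_t\mathcal H}\le A$ and $\|u^n\|_{L^4_{t,x}}\to\infty$. If $X=\mathbb T$, assume $T_n\to0$. Then, along a subsequence, there are $t_n\in[0,T_n]$, points $x_n$ and scales $N_n$ such that:

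1. $\sup_n\|u^n\|_{L^4([0,t_n]\times X)}<\infty$, and $N_n\to\infty$ if $X=\mathbb T$;
2. $N_n^{-2}u^n(t_n,x_n+\cdot/N_n)$ converges weakly in $H^1_{\rm loc}(\mathbb R^6)$ to some $\phi\in\dot H^1(\mathbb R^6)$;
3. the Euclidean solution with data $\phi$ does not scatter forward in time.

*Proof.* Assume $A\ge1$. Below, $c$ denotes positive constants that depend on $A$ but not on $j$ or $n$. We pass to diagonal subsequences without comment.

**Step 1: concentration.** Starting from $0$, choose consecutive intervals $I_n^1,I_n^2,\dots$ on each of which $u^n$ has $L^4_{t,x}$ norm $\eta=\eta(A)$. For each $j$, the interval $I_n^j$ is defined for large $n$. On it,
$$\|P_Nu^n\|_{L^p_{t,x}}\lesssim N^{2-8/p}c_N\quad(p=3,6),\qquad\sum_N c_N^2\lesssim_A1 .$$
On $\mathbb T$ this follows from (3.1) and (3.4). On $\mathbb R^6$ it follows from (E2) and the Strichartz and Bernstein inequalities. The square function estimate now gives
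$$\eta^4\lesssim\sum_{L\le N}\|P_Lu^n\|_4\|P_Nu^n\|_4\|P_Lu^n\|_6\|P_Nu^n\|_3\lesssim\sup_K\|P_Ku^n\|_4^2\sum_{L\le N}\Big(\frac LN\Big)^{2/3}c_Lc_N .$$
Thus $\|P_Nu^n\|_{L^4(I^j_n\times X)}\ge c$ for some $N=N_n^j$.

We have $\|P_Nu^n\|_4^4\lesssim_A|I_n^j|N^2$ by Bernstein's inequality, and $\|P_Nu^n\|_4^4\lesssim_AN^{-2}\|P_Nu^n\|_\infty$ by the $L^3$ bound. Hence $|I_n^j|\ge cN^{-2}$ and $\|P_Nu^n\|_\infty\ge cN^2$. In particular, $N_n^j\to\infty$ on $\mathbb T$. The equation and Bernstein's inequality give $|\partial_tP_Nu^n|\lesssim_AN^4$. So there are $t_n^j$ and $x_n^j$ with
$$|P_Nu^n(t,x_n^j)|\ge cN^2\quad\text{for }t\in[t_n^j,t_n^j+cN^{-2}]\subset I_n^j,\qquad N=N_n^j.\tag{4.1}$$

**Step 2: weak limits.** With $N=N_n^j$, let
$$U_n^j(s,y)=N^{-2}u^n(t_n^j+s/N^2,\ x_n^j+y/N).$$
The norms $\|\nabla\cdot\|_{L^2_x}$, $\|\cdot\|_{L^3_x}$ and $\|\cdot\|_{L^4_{t,x}}$, taken over a fundamental domain, are invariant under this scaling. So we may assume that $U_n^j(0)\rightharpoonup\phi^j\in\dot H^1(\mathbb R^6)$ in $H^1_{\rm loc}$. Let $U^j$ be the maximal Euclidean solution with data $\phi^j$.

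*Claim.* Suppose that $0\in[a_n,b_n]$, $a_n\to a\in\mathbb R$, $b_n\to b\in\mathbb R$, and that the $L^4_{t,x}$ norms of $U_n^j$ on $[a_n,b_n]$ are bounded. Then $U^j$ exists on $[a,b]$ and obeys the same $L^4$ bound. Moreover, $U_n^j(s_n)\to U^j(s)$ in $\mathcal S'$ whenever $s_n\in[a_n,b_n]$ and $s_n\to s$.

Indeed, $U_n^j$ is bounded in $L^\infty_sH^1_{\rm loc}$ and $\partial_sU_n^j$ is bounded in $L^\infty_sH^{-1}_{\rm loc}$. Extend $U^j_n$ to be constant in $s$ outside $[a_n,b_n]$. The sequence is then precompact in $C_sL^2_{\rm loc}$. Every limit is a distributional solution in $L^\infty_s\dot H^1\cap L^4$ on $[a,b]$, and so equals $U^j$ by (E4). The uniform $L^3$ bound on unit balls upgrades local convergence to convergence in $\mathcal S'$. This proves the claim.

By (4.1), $\|\phi^j\|_{\dot H^1}\ge c$. The small data theory then gives
$$\|U^j(s)\|_{\dot H^1}\ge c_1\quad\text{throughout the lifespan of }U^j,\tag{4.2}$$
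with $c_1>0$ independent of $j$.

It suffices to show that some $U^j$ does not scatter forward. Suppose that they all do.

**Step 3: infinitely many orthogonal frames.** For $j<k$ consider
$$|\log(N_n^k/N_n^j)|+(N_n^j)^2|t_n^k-t_n^j|+N_n^j\operatorname{dist}_X(x_n^k,x_n^j).$$
We may assume that this is either bounded or tends to infinity. In the second case we call $j$ and $k$ *orthogonal*.

In the first case we may assume that $N_n^k/N_n^j=\lambda_k$, that $(N_n^j)^2(t_n^k-t_n^j)\to s_k\ge0$, and that $N_n^j(x_n^k-x_n^j)\to y_k$ for suitable lifts. By (4.1) and the claim,
$$|P_{\lambda_k}U^j(s,y_k)|\ge c\lambda_k^2\qquad\text{on }J_k=[s_k,s_k+c\lambda_k^{-2}].$$
Bernstein's inequality gives $\|U^j\|_{L^4(J_k\times\mathbb R^6)}\ge c$. The $J_k$ have disjoint interiors, because the $I_n^k$ do. Since $U^j$ scatters forward, only finitely many $k>j$ fail to be orthogonal to $j$. Hence there is an infinite set of pairwise orthogonal indices.

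**Step 4: each bubble is present in the initial data.** Fix $j$, omit it from the notation, and write $N=N_n$. Let $\hat\chi\in C_c^\infty(\mathbb R^6\setminus\{0\};\mathbb C^2)$, and define
$$w_n(t,x)=\sum_{m\in\Gamma}N^4\big(S(N^2(t-t_n))\chi\big)\big(N(x+m-x_n)\big).$$
This is an exact linear solution on $X$ with frequencies comparable to $N$. With $s=N^2(t-t_n)$,
$$\langle u^n(t),w_n(t)\rangle_{L^2(X)}=\langle U_n(s),S(s)\chi\rangle_{L^2(\mathbb R^6)}.\tag{4.3}$$
By Plancherel's theorem and, on $\mathbb T$, convergence of Riemann sums, $\|w_n\|_{\dot H^{-1}(X)}\to\|\chi\|_{\dot H^{-1}}$.

Let $\epsilon_n=T_n$ on $\mathbb T$ and $\epsilon_n=0$ on $\mathbb R^6$. For $t\in[0,T_n]$,
$$\|w_n(t)\|_\infty\lesssim_\chi N^4\big(\epsilon_n+(N^2|t-t_n|)^{-1}\big)^3.\tag{4.4}$$
To see this, note that $\|w_n(t_n)\|_1\lesssim N^{-2}$. On $\mathbb R^6$, apply the dispersive estimate. On $\mathbb T$, the kernel of $e^{ia\tau\Delta}$, truncated to a frequency box of side $O(N)$, is a product of six one-dimensional quadratic exponential sums. By van der Corput's second derivative test, each is $O(N|\tau|^{1/2}+|\tau|^{-1/2})$.

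We now show that there is $\psi\in\dot H^1(\mathbb R^6)$, independent of $\chi$, with
$$\|\psi\|_{\dot H^1}\ge c_1,\qquad\langle u^n(0),w_n(0)\rangle\to\langle\psi,\chi\rangle.\tag{4.5}$$
We may assume that $N^2t_n\to\sigma\in[0,\infty]$. If $\sigma<\infty$, take $\psi=S(\sigma)U(-\sigma)$ and use the claim, (4.2) and (4.3).

If $\sigma=\infty$, the claim shows that $U$ exists and has finite $L^4$ norm on $(-\infty,0]$. Put $\psi=\lim_{T\to\infty}S(T)U(-T)$. Then $\|\psi\|_{\dot H^1}\ge c_1$ by (4.2). For fixed $T$, the pairing (4.3) at $s=-T$ tends to $\langle S(T)U(-T),\chi\rangle$. It differs from $\langle u^n(0),w_n(0)\rangle$ by
$$i\int_J\langle F(u^n),w_n\rangle\,dt,\qquad J=[0,t_n-TN^{-2}].$$
It remains to show that this integral tends to zero as $n\to\infty$ and then $T\to\infty$.

On $\mathbb R^6$ it is at most
$$\|\nabla F(u^n)\|_{L^{8/5}(J\times\mathbb R^6)}\,\|S(s)\nabla\Delta^{-1}\chi\|_{L^{8/3}(\{s<-T\}\times\mathbb R^6)}.$$
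The first factor is bounded by (E2), and the second tends to zero as $T\to\infty$.

On $\mathbb T$, (3.4) gives $\|u^n\|_{Y^1(J)}\lesssim jA$, and $\|w_n\|_{Y^{-1}(J)}\lesssim1$. By (3.1) and (4.4),
$$\|w_n\|_{Z^{-1}(J)}\lesssim N^{-2}\|w_n\|_3^{3/4}\|w_n\|_\infty^{1/4}\lesssim(T_n+1/T)^{3/4}.$$
So Lemma 6 applies. This proves (4.5).

**Step 5: Bessel's inequality.** For each $j$ choose $\chi^j$ with $\|\chi^j\|_{\dot H^{-1}}=1$ and $\operatorname{Re}\langle\psi^j,\chi^j\rangle\ge c_1/2$. Let $w_n^j$ be the corresponding linear solutions. If $j$ and $k$ are orthogonal, the time-independent quantity $\langle w_n^j,(-\Delta)^{-1}w_n^k\rangle$ tends to zero. Along subsequences there are three cases.

- If the ratio of the scales tends to $0$ or $\infty$, the Fourier supports are eventually disjoint.
- If both scales are comparable to $N$ and $N^2|t_n^j-t_n^k|\to\infty$, evaluate at $t_n^k$. There $\|w_n^j\|_\infty=o(N^4)$ by (4.4), and $\|\Delta^{-1}w_n^k\|_1\lesssim N^{-4}$.
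- Otherwise the rescaled time difference is bounded and $N\operatorname{dist}(x_n^j,x_n^k)\to\infty$. At time $t_n^k$, the two functions are bounded by multiples of $N^4\langle N\operatorname{dist}(x,x_n^j)\rangle^{-10}$ and $N^2\langle N\operatorname{dist}(x,x_n^k)\rangle^{-10}$. The integral of this product tends to zero.

Summing (4.5) over $r$ pairwise orthogonal indices gives
$$\frac{c_1r}2\le\lim_n\operatorname{Re}\Big\langle u^n(0),\sum_jw_n^j(0)\Big\rangle\le A\sqrt r .$$
This is false for large $r$. ∎

## 5. Proof of Theorem 3

By time reversal it suffices to prove forward scattering. Suppose that it fails. Let $E_c$ be the infimum of the energies of data in $\Sigma$ that do not scatter forward. By (2.3) and (E2), $0<E_c<E_W$. Let $\mathcal K$ be the set of $\phi\in\Sigma$ with $E(\phi)=E_c$ that scatter in neither direction. This set is invariant under the flow and the symmetries.

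**Step 1: compactness.** *Let $u^n$ be solutions in $\Sigma$ that do not scatter forward. Assume that $E(u^n)\to E_c$ and that their $L^4_{t,x}$ norms on $\{t\le0\}$ tend to infinity. Then, modulo symmetries, a subsequence of $u^n(0)$ converges in $\dot H^1$ to an element of $\mathcal K$.*

Apply Proposition 7. Let $U_n$ be the rescaled solutions, so that $f_n=U_n(0)\rightharpoonup\phi$. Put $r_n=f_n-\phi$. Then $r_n\to0$ weakly in $\dot H^1$ and strongly in $L^2_{\rm loc}$. Expanding the functionals gives
$$H(f_n)=H(\phi)+H(r_n)+o(1),\qquad E(f_n)=E(\phi)+E(r_n)+o(1).$$
Since $\limsup H(f_n)\le3E_c<H_W$, (2.3) gives $E(r_n)\ge H(r_n)/3$ for large $n$. So $\phi\in\Sigma$ and $E(\phi)\le E_c$. As $\phi$ does not scatter forward, $E(\phi)=E_c$, and hence $r_n\to0$ strongly.

By (E3), the solution $U$ with data $\phi$ does not scatter backward either. The $L^4$ norms of $U_n$ on $[-N_n^2t_n,0]$ are bounded. Choose $s_0<0$ so that the norm of $U$ on $[s_0,0]$ exceeds this bound. By (E3), $-N_n^2t_n\in[s_0,0]$ for large $n$. So a subsequence of $U_n(-N_n^2t_n)$ converges to a point of the orbit of $U$. This proves the assertion.

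Applying it to time translates of a minimizing sequence shows that $\mathcal K\ne\emptyset$.

For $\phi\neq0$ define $\nu=\nu(\phi)>0$ by
$$\int\frac{|\xi|^2}{\nu^2+|\xi|^2}\,|\xi|^2|\hat\phi|^2\,d\xi=\frac12\int|\xi|^2|\hat\phi|^2\,d\xi .$$
This quantity is continuous, translation invariant, and scales like a frequency. Therefore $\mathcal K_1=\{\phi\in\mathcal K:\nu(\phi)=1\}$ is compact modulo translations. For a solution $u$ in $\mathcal K$ write $\nu(t)=\nu(u(t))$.

**Step 2: solutions in $\mathcal K$ are global.** Data in $\mathcal K_1$ have a common existence time. So if the maximal time $T_+$ is finite, then $\nu(t)\to\infty$ as $t\to T_+$. By compactness, $\|P_Nu(t)\|_2\to0$ for each $N$.

Since $\|P_NF(u)\|_2\lesssim N\|u\|_3^2$, Duhamel's formula gives $\|P_Nu(t)\|_2\lesssim\min\{N(T_+-t),N^{-1}\}$. Thus $M(u(t))\lesssim T_+-t$. Conservation of mass gives $u=0$, a contradiction. The backward direction is the same.

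**Step 3: some solution in $\mathcal K$ has $\nu(t)\ge1/2$ for all $t$.** Take any solution in $\mathcal K$. By compactness, Step 2 and (E3), for each $n$ there is $C_n$ such that
$$\nu(t)\le C_n\nu(t')\qquad\text{whenever }|t-t'|\le n\nu(t')^{-2}.$$
We claim that there is $t_n$ with $\nu(t)\ge\nu(t_n)/2$ for $|t-t_n|\le n\nu(t_n)^{-2}$. Otherwise we find $s_0,s_1,\dots$ with $\nu(s_{k+1})<\nu(s_k)/2$ and $|s_{k+1}-s_k|\le n\nu(s_k)^{-2}$. Then $|s_k-s_0|\le n\nu(s_k)^{-2}$, so $\nu(s_0)\le C_n\nu(s_k)\to0$, which is absurd.

Rescale $u(t_n)$ into $\mathcal K_1$, translate, and pass to a limit. By (E3), the limiting solution has the required property. We call it $u$ from now on.

**Step 4: finite mass.** Put
$$m_N=\sup_t\|P_Nu(t)\|_2,\qquad b_N=N^{-1/2}\sup_t\|P_Nu(t)\|_4.$$
Then $b_N\lesssim Nm_N\lesssim1$. Compactness and $\nu\ge1/2$ show that $Nm_N\to0$ as $N\to0$. They also show that $\|S(t-t')u(t')\|_3\to0$ as $|t'|\to\infty$. Consequently, as weak limits in $L^2$,
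$$P_Nu(t)=-i\int_t^{\pm\infty}S(t-t')P_NF(u(t'))\,dt'.\tag{5.1}$$
For $1\le r\le2$, the dispersive and Bernstein inequalities give
$$\|S(t)P_Nf\|_{r'}\lesssim\min(N^2,|t|^{-1})^{6/r-3}\|P_Nf\|_r.\tag{5.2}$$

Take $r=4/3$. In each dyadic piece of $F(u)$, place the lower frequency in $L^4$ and the higher frequency in $L^2$. This gives
$$b_N\lesssim N^{1/2}\sup_t\|P_NF(u)\|_{4/3}\lesssim\sum_{K\ge N/8}\ \sum_{L\le K}(NL)^{1/2}b_L\,m_K .$$
Given $\eta>0$, choose $N_0$ with $Km_K\le\eta$ for $K\le N_0$. The terms with $K>N_0$ contribute $O((N/N_0)^{1/2})$. Since $b_N$ is bounded, we obtain for all $N$
$$b_N\le C_\eta N^{2/5}+C\eta\sum_L\min(N/L,L/N)^{1/2}\,b_L .$$
The kernel on the right is bounded on $\ell^\infty$ and maps the sequence $N^{2/5}$ to a multiple of itself. For small $\eta$, iteration therefore gives $b_N\lesssim N^{2/5}$.

Interpolating between $L^2$ and $L^4$ yields $\|P_Nu(t)\|_{20/7}\lesssim N^{7/50}$. Bernstein's inequality gives $\|P_Nu(t)\|_{20/7}\lesssim N^{-1/10}$. Hence $u\in L^\infty_tL^{20/7}_x$.

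Now pair the two formulas in (5.1) with each other, and use (5.2) with $r=20/17$. Here $6/r-3=21/10>2$, so the double time integral converges and is $O(N^{1/5})$. Since $P_NF(u)=P_N\big(F(u)-F(P_{<N/8}u)\big)$, Hölder's inequality gives
$$m_N\lesssim N^{1/10}\sup_t\|P_NF(u)\|_{20/17}\lesssim N^{1/10}\sum_{K\ge N/8}m_K .$$
So for $N\le1$, a bound $m_N\lesssim N^{-s}$ with $s>0$ improves to $m_N\lesssim N^{1/10-s}$. Starting from $s=21/20$, eleven steps give $m_N\lesssim N^{1/20}$. Thus $\sum_Nm_N<\infty$.

The mass of $u$ is therefore finite, positive and conserved. If $\nu(t_n)\to\infty$, then $\|P_Nu(t_n)\|_2\to0$ for each $N$, and dominated convergence gives $M(u)=0$. Hence $\nu(t)\sim1$. Together with $\sum m_N<\infty$, this shows that the orbit is precompact in $H^1$ modulo translations.

**Step 5: rigidity.** Let $y(t)$ maximize $\int_{|x-y|\le1}|u(t)|^2dx$. Then $\{u(t,\cdot+y(t))\}$ is precompact in $H^1$, and its closure lies in $\mathcal K$.

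We have $|y(t)-y(t')|\lesssim1$ for $|t-t'|\le1$. Indeed, suppose that this fails along $t_n,t_n'$. By (E3), a subsequence of $u(t_n',\cdot+y(t_n))$ converges in $\dot H^1$. Then $u(t_n',\cdot+y(t'_n))\rightharpoonup0$, which is impossible.

Let $x(t)$ be the piecewise linear interpolation of $y$ at the integers. Then $\dot x$ is bounded and $\{u(t,\cdot+x(t))\}$ is precompact in $H^1$. After a rotation we may assume that $\mathcal P_1=\dots=\mathcal P_5=0$. By Lemma 4 and compactness, $K_\perp(u(t))\ge c>0$.

Let $p$ be the momentum density, and let $h_{jk}=\operatorname{Re}(\partial_j\bar u_1\partial_ku_1+\frac\kappa2\partial_j\bar u_2\partial_ku_2)$. A direct computation, justified by mollification since $F(u)\in L^2_{t,\rm loc}L^2_x$, gives
$$\partial_tp_j=-2\sum_k\partial_kh_{jk}+\tfrac12\partial_j\Delta(\rho^2)+\tfrac12\partial_j\operatorname{Re}(\bar u_2u_1^2).$$
Take $\zeta\in C_c^\infty(\mathbb R^6)$ equal to $1$ on the unit ball. For $r\ge1$ set
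$$\mathcal V(t)=\sum_{j=1}^5\int\zeta\Big(\frac{x-x(t)}r\Big)\,(x_j-x_j(t))\,p_j(t,x)\,dx .$$
Then $|\mathcal V|\lesssim r$, and for almost every $t$
$$\mathcal V'=K_\perp(u)-\sum_{j=1}^5\dot x_j\mathcal P_j+O\Big(\int_{|x-x(t)|\ge r}|\nabla u|^2+|u|^2+|u|^3\Big).$$
The sum vanishes. For large $r$ the error is at most $c/2$, uniformly in $t$. So $\mathcal V'\ge c/2$ for almost all $t$, which contradicts the boundedness of $\mathcal V$. ∎

## 6. Proof of Theorem 1

First we observe that only the upper bound on the energy matters in the definition of trapping.

**Lemma 8.** Let $f_s$, $0\le s\le1$, be a path in $H^1(\mathbb T)$ starting at $u_0$. Suppose that $|M(f_s)-M(u_0)|<\varepsilon$, $|\mathcal P(f_s)-\mathcal P(u_0)|<\varepsilon$ and $E(f_s)<E(u_0)+\varepsilon$ for all $s$. Then $\sup_{\mathcal C_\varepsilon(u_0)}H\ge\max_s H(f_s)$.

*Proof.* For $k\neq0$ in the dual lattice let $\omega_k=(|\mathbb T|^{-1/2}|k|^{-1}e^{ik\cdot x},0)$. Then $H(\omega_k)=1$, and as $|k|\to\infty$ we have $\omega_k\to0$ weakly in $H^1$ and strongly in $L^3$.

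Put $a_s=(E(u_0)-E(f_s))_+$. Replacing $f_s$ by $f_s+\sqrt{a_s}\,\omega_k$ changes $M$, $\mathcal P$ and $R$ by $o(1)$, and changes $H$ by $a_s+o(1)$, uniformly in $s$. The new path starts at $u_0$, and for large $k$ it lies in $\mathcal C_\varepsilon(u_0)$. ∎

Let $u_0$ be trapped, with $H\le H_0$ on $\mathcal C_\varepsilon(u_0)$. By the conservation laws, the solution stays in $\mathcal C_\varepsilon(u_0)$. Suppose that its forward maximal time $T_+$ is finite.

By Section 3, the $L^4_{t,x}$ norm of $u$ is infinite on every interval $[T_+-1/n,T_+)$. Proposition 7 and Theorem 3 then give $t_n<T_+$, $x_n$ and $N_n\to\infty$ with
$$\phi_n:=N_n^{-2}u(t_n,x_n+\cdot/N_n)\rightharpoonup\phi\in\dot H^1(\mathbb R^6)\setminus\Sigma .$$

There is a path in $\dot H^1(\mathbb R^6)$ starting at $\phi$ along which $E\le E(\phi)$ and $H\to\infty$:

- If $3R(\phi)\ge2H(\phi)$, take $s\phi$ with $s\ge1$.
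- If $3R(\phi)<2H(\phi)$, then $E(\phi)>H(\phi)/3$. Since $\phi\notin\Sigma$, this forces $E(\phi)\ge E_W$. Follow the segment from $\phi$ to $0$, along which $E$ decreases. Then follow $sW$ with $s\ge0$, along which $E\le E_W$.

Approximate a long enough compact part of this path. We obtain a piecewise linear path $d_s\in C_c^\infty(\mathbb R^6;\mathbb C^2)$, $0\le s\le1$, with
$$d_0=0,\qquad E(\phi+d_s)\le E(\phi)+\varepsilon/2,\qquad H(\phi+d_1)\ge H(\phi)+H_0+1 .$$
For large $n$, transplant it to the torus by setting
$$f^n_s=u(t_n)+N_n^2\,d_s(N_n(\cdot-x_n)).$$
The added term is bounded in $H^1$ and is $O(N_n^{-1})$ in $L^2$. So it changes $M$ and $\mathcal P$ by $o(1)$.

After rescaling, $E(f_s^n)-E(u(t_n))$ is an integral over a fixed compact set. Its integrand is affine in $\nabla\phi_n$ and at most quadratic in $\phi_n$. Since $\phi_n\to\phi$ weakly in $H^1_{\rm loc}$ and strongly in $L^2_{\rm loc}$,
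$$E(f_s^n)-E(u(t_n))\to E(\phi+d_s)-E(\phi)$$
uniformly in $s$. The same holds for $H$.

For large $n$, the orbit from $u_0$ to $u(t_n)$ followed by $f_s^n$ therefore satisfies the hypotheses of Lemma 8. It ends at a point with $H>H_0$, a contradiction. Hence $T_+=\infty$.

Conjugation preserves trapping and reverses time, so the solution is also global backward. Uniqueness and continuous dependence were proved in Section 3. ∎

## 7. Proof of Theorem 2

### Part (c)

We have $\alpha^2\le\frac{4+\kappa}6|f|^2$. By (1.2), (2.1) and the diamagnetic inequality,
$$q^{1/3}\|\alpha\|_3^2\le\|(\nabla-i\xi)f_1\|_2^2+\tfrac\kappa2\|(\nabla-i\xi/\kappa)f_2\|_2^2+\tfrac{4+\kappa}6c_0M(f)\le(H+\mathcal L_\xi)(f).$$
Using the momentum in this way is suggested by the work of Fukaya–Hayashi–Inui [FHI] on oscillating data.

By (2.2), $E+\mathcal L_\xi\ge E_W$ on the set $\{H+\mathcal L_\xi=H_W\}$. For small $\varepsilon$, the connected set $\mathcal C_\varepsilon(u_0)$ avoids this set. So it lies in $\{H+\mathcal L_\xi<H_W\}$. Since $M$ and $\mathcal P$ are bounded on it, it is bounded in $H^1$.

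### Part (a)

By the same connectedness argument, it suffices to prove
$$H(f)=H_W,\quad M(f)=m\quad\Longrightarrow\quad E(f)\ge\mu(m)-Cm^2.\tag{7.1}$$

We use two published results. By Morgan–Johnson [MJ], perimeter minimizers of small volume in a compact manifold are nearly round small balls. On $\mathbb T$ such sets lift to $\mathbb R^6$. So there is $v_0>0$ such that subsets of $\mathbb T$ of volume at most $v_0$ satisfy the Euclidean isoperimetric inequality.

By Brezis–Lieb [BL], on a Euclidean ball of volume $v_0$ there is $c>0$ such that every $h\in H_0^1$ satisfies
$$\|\nabla h\|_2^2\ge q^{1/3}\|h\|_3^2+c\|h\|_1^2.\tag{7.2}$$
By Pólya–Szegő symmetrization, (7.2) also holds for every $0\le h\in H^1(\mathbb T)$ with $|\{h>0\}|\le v_0$.

Write $f=a+g$, where $a\in\mathbb C^2$ is the mean of $f$. Then
$$R(f)=|\mathbb T|\operatorname{Re}(\bar a_2a_1^2)+\operatorname{Re}\int(\bar a_2g_1^2+2a_1g_1\bar g_2)+R(g).\tag{7.3}$$
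Let $\alpha,\delta,\rho$ be the functions associated with $g$. Put $\Phi=(g_1,\sqrt{\kappa/2}\,g_2)$. Then $|\Phi|=\rho$, $\int\Phi=0$ and $\|\nabla\Phi\|_2^2=H_W$. Define
$$\tau=\|\rho\|_1/v_0,\qquad h=(\rho-\tau)_+,\qquad\Psi=\Phi\min(1,\tau/\rho),\qquad D=H_W-q^{1/3}\|(\alpha-\tau)_+\|_3^2 .$$
By Chebyshev's inequality, $|\{h>0\}|\le v_0$. We also have $(\alpha-\tau)_+\le h$, $|\Phi-\Psi|=h$, and $|\nabla\Phi|^2\ge|\nabla h|^2+|\nabla\Psi|^2$. Applying (7.2) to $h$, and then to $(\alpha-\tau)_+$ together with (2.1), gives
$$D\ge\|\nabla\Psi\|_2^2+c\|h\|_1^2,\qquad D\ge\|\nabla\delta\|_2^2 .$$
Since $|\int\Psi|\le\|h\|_1$, Poincaré's inequality gives $\|\rho\|_1\le\|\Psi\|_1+\|h\|_1\lesssim\sqrt D$. As $|\delta|\le\rho$, a second application gives
$$\tau+\|\delta\|_2\lesssim\sqrt D.\tag{7.4}$$

Now use (2.2), the elementary inequality $\alpha^3\le(\alpha-\tau)_+^3+3\tau\alpha^2$, and $0\le D\le H_W$. We obtain
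$$R(g)\le\tfrac23H_W^{-1/2}(H_W-D)^{3/2}+C\tau m\le\tfrac23(H_W-D)+Cm\sqrt D.\tag{7.5}$$

Write $(|a_1|,|a_2|)=(m/|\mathbb T|)^{1/2}(x,y)$ and $z=\|g\|_2$, so that $z^2=m(1-x^2-y^2)$. By (7.4), $\|g_1\|_2-\sqrt\kappa\|g_2\|_2=O(\sqrt D)$. Hence
$$(\|g_1\|_2,\|g_2\|_2)=\frac{z}{\sqrt{1+\kappa}}(\sqrt\kappa,1)+O(\sqrt D).$$
The first two terms of (7.3) are therefore at most
$$|\mathbb T||a_1|^2|a_2|+|a_2|\|g_1\|_2^2+2|a_1|\|g_1\|_2\|g_2\|_2\le|\mathbb T|^{-1/2}m^{3/2}G_\kappa(x,y)+Cm\sqrt D .$$
Combining this with (7.5) gives
$$E(f)\ge\mu(m)+\tfrac23D-Cm\sqrt D\ge\mu(m)-C'm^2,$$
which is (7.1).

### Part (b)

Fix $0<r_0<\frac12\min\ell_i$, and put $Q_\lambda=\lambda^2Q(\lambda\,\cdot)$. Regard $(Q_\lambda-Q_\lambda|_{|x|=r_0})_+$ as a function on $\mathbb T$, and let $w_\lambda$ be this function minus its mean. On the centred fundamental domain, $w_\lambda=Q_\lambda+O(\lambda^{-2})$ uniformly. So for large $\lambda$,
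$$\|\nabla w_\lambda\|_2^2=q+O(\lambda^{-4}),\qquad\int w_\lambda^3=q+O(\lambda^{-4}),\qquad\|w_\lambda\|_2\sim\lambda^{-1}.$$

Let $(x,y)$ be $(1-\sqrt m)$ times a maximizer of $G_\kappa$. Then $G_\kappa(x,y)=\gamma_\kappa+O(\sqrt m)$ and $z^2:=m(1-x^2-y^2)>0$. Define
$$f_{\lambda,\vartheta}=(m/|\mathbb T|)^{1/2}(x,y)+s\,(\sqrt\kappa\,w_\lambda,\ e^{i\vartheta}w_\lambda),\qquad s=s(\lambda)=\frac z{\sqrt{1+\kappa}\,\|w_\lambda\|_2}\sim z\lambda .$$
All these functions have mass $m$ and momentum zero.

For small $m$, let $\lambda_0$ be the largest solution of $s(\lambda)=3/4$. For $\lambda\ge\lambda_0$ we have $(s^2+s^3)\lambda^{-4}\lesssim z^4\le m^2$. Hence (7.3) gives
$$E(f_{\lambda,0})=H_W\big(s^2-\tfrac23s^3\big)-|\mathbb T|^{-1/2}m^{3/2}G_\kappa(x,y)+O(m^2)<\mu(m)+C_*m^2,$$
provided $C_*$ is large enough. We also take $C_*$ at least as large as the constant in (7.1).

As $m\to0$,
$$H(f_{\lambda_0,\vartheta})\to\tfrac9{16}H_W,\qquad E(f_{\lambda_0,\pi})\to\tfrac{27}{32}H_W>E_W.$$
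So for small $m$ there is a first $\vartheta_0\in(0,\pi)$ with $E(f_{\lambda_0,\vartheta_0})=\mu(m)+C_*m^2$. Put $u_0=f_{\lambda_0,\vartheta_0}$. Then $H(u_0)<H_W$.

Decrease $\vartheta$ from $\vartheta_0$ to $0$, and then let $\lambda\to\infty$. This is a path from $u_0$ with constant mass and momentum, along which $E\le E(u_0)$ and $H\to\infty$. By Lemma 8, $u_0$ is not trapped. ∎
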